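\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbf F}
\newcommand{\cF}{\mathcal F}
\newcommand{\OB}{\mathcal O(B)}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{\bf Dual Bases and Modules over $q$-Boson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakashima's theorem that the category $\OB$ of the
$q$-boson Kashiwara algebra $B=B_q(\g)$ is semi-simple, with simple objects
$H(\lm)$. It is one induction with dual bases, and uses no coproduct,
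completion or projector. We also give a direct proof of the non-degeneracy of
the pairing that supplies the dual bases, which the earlier proofs quote or
assume. The properties of the extremal projector follow as a corollary.
\end{abstract}

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra. Kashiwara introduced the
$q$-boson algebra in his construction of crystal bases, and stated without
proof that its locally nilpotent modules are semi-simple
\cite[Remark 3.4.10]{K}. Closing a gap in \cite{N1}, Nakashima proved the
semi-simplicity of the category $\OB$ and classified its simple objects
\cite[Theorem 6.1]{N2}. His tool is the extremal projector $\Gamma$, which he
obtains from commutation relations for a canonical element and a formula for
its inverse. Two other proofs are known to us. Masuoka \cite{M} realizes the
algebra as a smash product of Nichols algebras, identifies its completion with
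an endomorphism algebra, and then uses $\Gamma$. Fang \cite{F1} turns each
module into a braided Hopf module and applies the structure theorem for such
modules. The elementary argument of Tan, to which \cite{N2} refers, was
withdrawn in \cite{Tan}. The present paper gives a proof that needs none of
these constructions.

Here is the argument. Let $B^+_n$ and $B^-_n$ be spanned by the words of length
$n$ in the generators $e_i$ and $f_i$ respectively. These spaces are in
duality; take dual bases $\{x_r\}$ and $\{y_r\}$. If a vector $u$ is killed by
$B^+_{n+1}$, then every $x_ru$ is killed by all the $e_i$, and
$$
u-\sum_r y_r\,(x_ru)\quad\text{is killed by }B^+_n .
$$
By induction, a module in $\OB$ is generated by vectors killed by all the
$e_i$, and the theorem follows at once. This step replaces the projector and
the Hopf modules of the earlier proofs.

The duality of $B^+_n$ and $B^-_n$ is the non-degeneracy of the
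Drinfeld--Killing form, also called the quantum Gabber--Kac theorem
(see \cite{T}, \cite[33.1]{L}). It is quoted or assumed in \cite{N2,M,F1}. As
the simplicity of $H(\lm)$ is equivalent to it, we prove it too, in about a
page and without the representation theory of $\g$ or $U_q(\g)$. The only
outside result we then use is the $q$-binomial theorem.

Several ingredients are not ours. The module structure on $B^-$ and the pairing
are Kashiwara's \cite[3.4]{K}, and the formula for $\Gamma$ is Nakashima's.
Dual bases occur in \cite{N2,F1}. They occur also in the Stone--von Neumann
theorem of \cite[Theorem 2.11]{SY}, which treats modules already known to be
generated by a vacuum vector; the classical model for such statements is
\cite[9.13]{Kac}. Our proof of non-degeneracy follows the plan of Gabber and
Kac (see \cite[9.11]{Kac}, and \cite{SV} for the quantum case): the degree of a
minimal new relation satisfies a quadratic equation, which conflicts with the
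$\mathfrak{sl}_2$-theory. Such equations are also familiar for Nichols algebras
(cf.\ \cite{F2}). Here the equation is read off from a telescoping sum.

The paper is arranged as follows. Sect.~2 and Sect.~3 introduce the algebra,
the category $\OB$ and the modules $H(\lm)$. Sect.~4 defines the pairing, and
Sect.~5 proves its non-degeneracy by means of truncations of $\Gamma$. In
Sect.~6 we prove the main theorem and deduce the properties of $\Gamma$. A
reader who grants the standard Propositions \ref{free} and \ref{nondeg}, as the
earlier proofs do, needs only formula (\ref{key}) and Lemma \ref{peel}.

\section{$q$-boson Kashiwara algebras}

Let $\al_i$ and $h_i$ ($i\in I$, a finite set) be the simple roots and coroots
of $\g$. Let $P$ be a weight lattice containing the $\al_i$, with dual lattice
$P^*$. We normalize the invariant form so that $(\al_i,\al_i)$ is a positive
even integer; we have $\lan h_i,\beta\ran=2(\al_i,\beta)/(\al_i,\al_i)$. Put
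$Q_+=\sum_i\mathbf Z_{\geq0}\al_i$, and $|\beta|=\sum m_i$ for
$\beta=\sum m_i\al_i$. The ground field is $\F=\mathbf Q(q)$, and
$$
q_i=q^{(\al_i,\al_i)/2},\qquad (n)_i=1+q_i^2+\cdots+q_i^{2(n-1)}.
$$
For $i\neq j$ and $n=1-\lan h_i,\al_j\ran$, the Serre element is
$$
s_{ij}(X)=\sum_{k=0}^n(-1)^k\begin{bmatrix}n\\k\end{bmatrix}_{i}
X_i^{n-k}X_jX_i^k ,
$$
with the symmetric $q_i$-binomial coefficients.

The algebra $B=B_q(\g)$ has generators $e_i,f_i$ ($i\in I$) and $q^h$
($h\in P^*$), where $e_i$ is the $e''_i$ of \cite{N2}. Its relations are
\begin{gather}
q^0=1,\quad q^hq^{h'}=q^{h+h'},\notag\\
q^he_iq^{-h}=q^{\lan h,\al_i\ran}e_i,\quad
q^hf_iq^{-h}=q^{-\lan h,\al_i\ran}f_i,\label{torus}\\
e_if_j=q^{(\al_i,\al_j)}f_je_i+\delta_{ij},\label{boson}\\
s_{ij}(e)=s_{ij}(f)=0\qquad(i\neq j).\label{serre}
\end{gather}
Let $B^+$, $B^-$ and $T$ be the subalgebras generated by the $e_i$, the $f_i$
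and the $q^h$. The relations give $B=B^-TB^+$. A word with indices
$i_1,\dots,i_n$ has \emph{degree} $\al_{i_1}+\cdots+\al_{i_n}$. We write
$B^\pm_\beta$ for the span of the words of degree $\beta$ in $B^\pm$, and
$B^\pm_n=\bigoplus_{|\beta|=n}B^\pm_\beta$. There is an anti-involution $*$ of
$B$ which exchanges $e_i$ with $f_i$ and fixes $q^h$. Hence
$\dim B^+_n=\dim B^-_n<\infty$.

Let $\cF=\bigoplus\cF_\beta$ be the free algebra on the $f_i$. Define linear
operators $\pa_i$ and $D_i^\pm$ on $\cF$ as follows, for $y\in\cF_\beta$:
\begin{gather*}
\pa_if_j=\delta_{ij},\qquad
\pa_i(yz)=(\pa_iy)z+q^{(\al_i,\beta)}y\,\pa_iz,\\
D_i^\pm y=f_iy-q^{\pm(\al_i,\beta)}yf_i .
\end{gather*}
By induction on $|\beta|$, relation (\ref{boson}) alone implies
\begin{equation}\label{comm}
e_iy=q^{(\al_i,\beta)}ye_i+\pa_iy .
\end{equation}
The definitions give directly
\begin{equation}\label{dD}
\pa_jD_i^+y=q^{(\al_i,\al_j)}D_i^+\pa_jy
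+\delta_{ij}\bigl(1-q^{2(\al_i,\beta)}\bigr)y .
\end{equation}
If $\pa_iy=0$ and $a=\lan h_i,\beta\ran$, induction on $n\geq1$ with (\ref{dD})
yields
\begin{equation}\label{sl2}
\pa_i(D_i^+)^ny=(n)_i\bigl(1-q_i^{2(a+n-1)}\bigr)(D_i^+)^{n-1}y .
\end{equation}

\begin{lem}\label{ser}
For $i\ne j$ and $n=1-\lan h_i,\al_j\ran$, we have
$s_{ij}(f)=(D_i^\pm)^nf_j$ in $\cF$, with either sign. Moreover
$\pa_ks_{ij}(f)=0$ for all $k\in I$.
\end{lem}

\begin{proof}
Let $L$ and $R$ denote left and right multiplication by $f_i$. For either sign,
$(D_i^\pm)^nf_j=\prod_{m=0}^{n-1}(L-q_i^{1-n+2m}R)f_j$, which is $s_{ij}(f)$ by
the $q$-binomial theorem. The operator $\pa_i$ kills it by (\ref{sl2}). For
$k\neq i$ use (\ref{dD}), noting that $\pa_kf_j$ is a scalar and $D_i^+1=0$.
\end{proof}

Thus $\pa_i$ and $D_i^\pm$ descend to $A:=\cF/(s_{ij}(f))_{i\neq j}$. Formula
(\ref{dD}) holds in $A$, and hence so does (\ref{sl2}), for homogeneous
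$y\in A$ with $\pa_iy=0$.

\section{Category $\OB$}

The objects of $\OB$ are the left $B$-modules $M$ with the following
properties.
\begin{itemize}
\item[(O1)] $M=\bigoplus_{\lm\in P}M_\lm$, where each $q^h$ acts on $M_\lm$ by
$q^{\lan h,\lm\ran}$.
\item[(O2)] Each $u\in M$ satisfies $B^+_nu=0$ for some $n$.
\end{itemize}
For any $B$-module $M$, put $K(M)=\{v\in M\mid e_iv=0\text{ for all }i\}$. For
$\lm\in P$ put
$$
H(\lm)=B\Big/\Bigl(\sum_iBe_i+\sum_hB\bigl(q^h-q^{\lan h,\lm\ran}\bigr)\Bigr),
$$
and let $u_\lm$ be the class of $1$.

\begin{pro}[cf.\ {\cite[3.4]{K}}]\label{free}
We have $A\cong B^-$. The module $H(\lm)$ belongs to $\OB$ and is free over
$B^-$ with basis $u_\lm$.
\end{pro}

\begin{proof}
Let $f_i$ act on $A$ by left multiplication and $e_i$ by $\pa_i$, and let $q^h$
act on $A_\beta$ by $q^{\lan h,\lm-\beta\ran}$. All relations of $B$ are clear
except $s_{ij}(e)=0$. In the algebra defined by (\ref{boson}) alone, formula
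(\ref{comm}) and Lemma \ref{ser} give $e_ks_{ij}(f)\in\F s_{ij}(f)e_k$. The
anti-involution $*$ is defined on this algebra too, and gives
$s_{ij}(e)f_k\in\F f_ks_{ij}(e)$. Since $s_{ij}(e)$ kills $1\in A$, it kills
$A$.

So $A$ is a $B$-module, and clearly lies in $\OB$. Consider the maps
$A\to B^-\to H(\lm)\to A$, where the second is $y\mapsto yu_\lm$ and the third
is the $B$-linear map with $u_\lm\mapsto1$. The first two are onto and the
composite is the identity. Hence all three are bijective.
\end{proof}

From now on we identify $B^-$ with $A\cong H(0)$. We write $b\cdot y$ for the
action of $b\in B$ on $y\in B^-$, so that $e_i\cdot y=\pa_iy$.

\section{Bilinear forms and dual bases}

For $x\in B^+_n$ and $y\in B^-_n$, define
$$
\lan x,y\ran:=x\cdot y\in B^-_0=\F .
$$
Elements of different degrees are orthogonal. Let $M$ be any $B$-module and
$v\in K(M)$. By (\ref{comm}) we have $e_iyv=(\pa_iy)v$, and so
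$xyv=(x\cdot y)v$ for all $x\in B^+$ and $y\in B^-$. In particular, for
$x\in B^+_n$ and $y\in B^-_m$,
\begin{equation}\label{key}
xyv=\begin{cases}0&\text{if }m<n,\\ \lan x,y\ran v&\text{if }m=n.\end{cases}
\end{equation}

\begin{pro}[cf.\ \cite{K,T,L}]\label{nondeg}
The form $\lan\ ,\ \ran$ on $B^+_n\times B^-_n$ is non-degenerate for every
$n\geq 0$.
\end{pro}

The proof is in the next section. Whenever the form is non-degenerate for $n$,
we fix homogeneous bases $\{x^n_r\}_r$ of $B^+_n$ and $\{y^n_r\}_r$ of $B^-_n$
with $\lan x^n_r,y^n_s\ran=\delta_{rs}$. For $n=0$ both bases are $\{1\}$.

\section{Extremal Projectors}

Let $y\mapsto\bar y$ be the anti-involution of $B^-$ that fixes every $f_i$. It
exists because reversing words sends $s_{ij}(f)$ to $\pm s_{ij}(f)$. For
$\beta=\sum m_i\al_i$ and $y\in B^-_\beta$, set
$$
N(\beta)=\tfrac12\Bigl((\beta,\beta)-\sum_im_i(\al_i,\al_i)\Bigr),\qquad
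S(y)=(-1)^{|\beta|}q^{N(\beta)}\,\bar y .
$$
The linear map $S$ is the braided antipode, but we need only the evident
formulas
\begin{equation}\label{S}
S(f_iy)=-q^{(\al_i,\beta)}S(y)f_i,\qquad S^2(y)=q^{2N(\beta)}y .
\end{equation}

\begin{lem}\label{tele}
Assume that the form is non-degenerate for all $m\leq n$, and put
$\Gamma_n=\sum_{m\leq n}\sum_rS(y^m_r)x^m_r\in B$. Then
$$
\Gamma_nf_i=-\sum_rS(f_iy^n_r)\,x^n_r\qquad(i\in I).
$$
\end{lem}

\begin{proof}
For $n=0$ both sides are $f_i$. Let $n\geq1$ and $x\in B^+_\beta$ with
$|\beta|=n$. Applying $*$ to (\ref{comm}), we get
$xf_i=q^{(\al_i,\beta)}f_ix+x'$ with $x'\in B^+_{n-1}$. Letting this act on
$y\in B^-_{n-1}$ gives $\lan x',y\ran=\lan x,f_iy\ran$. Therefore
$x'=\sum_s\lan x,f_iy^{n-1}_s\ran x^{n-1}_s$. Now use (\ref{S}) and the
expansion $z=\sum_r\lan x^n_r,z\ran y^n_r$ for $z=f_iy^{n-1}_s$. We obtain
$$
(\Gamma_n-\Gamma_{n-1})f_i
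=-\sum_rS(f_iy^n_r)x^n_r+\sum_sS(f_iy^{n-1}_s)x^{n-1}_s ,
$$
and the lemma follows by induction.
\end{proof}

The next lemma uses the subalgebra studied in \cite[38.1]{L}.

\begin{lem}\label{dom}
Let $u\in B^-_\beta$ and $i\in I$. If $\pa_iu=\pa_i\bar u=0$ and
$(\al_i,\beta)>0$, then $u=0$.
\end{lem}

\begin{proof}
Let $Z$ be the graded subspace of elements of $B^-$ killed by $\pa_i$ and by
some power of $D_i^-$. For $y$ of degree $\gamma$ we have
$$
D_i^-(yz)=(D_i^-y)z+q^{-(\al_i,\gamma)}y\,D_i^-z ,
$$
so $Z$ is a subalgebra. It contains $f_j$ for $j\neq i$, by Lemma \ref{ser}. It
is stable under $D_i^-$, because $\pa_iy=0$ implies $\pa_iD_i^-y=y-y=0$. As
$yf_i=q^{(\al_i,\gamma)}(f_iy-D_i^-y)$, the space $\sum_kf_i^kZ$ is stable
under right multiplication by all the generators. Hence it equals $B^-$.

Write $\bar u=\sum_{k=0}^mf_i^kz_k$ with $z_k\in Z$. If $m\geq1$, applying
$\pa_i^m$ gives $(1)_i\cdots(m)_i\,z_m=0$, so the top term can be dropped. Thus
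$\bar u\in Z$, and $(D_i^-)^n\bar u=0$ for some $n$. Since
$\overline{D_i^+y}=-q^{(\al_i,\gamma)}D_i^-\bar y$, we get $(D_i^+)^nu=0$. For
$a=\lan h_i,\beta\ran>0$, none of the coefficients in (\ref{sl2}) vanishes.
Applying $\pa_i^n$ therefore gives $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nondeg}]
The case $n=0$ is trivial. Assume the claim up to $n$. Since
$\dim B^+_{n+1}=\dim B^-_{n+1}$, it suffices to exclude a non-zero
$u\in B^-_\beta$, with $|\beta|=n+1$, that is orthogonal to $B^+_{n+1}$.

For $x\in B^+_n$ we have $\lan x,\pa_iu\ran=\lan xe_i,u\ran=0$. So $\pa_iu=0$
for all $i$, and hence $\Gamma_n\cdot u=u$. On the other hand, Lemma \ref{tele}
gives $\Gamma_n\cdot(f_iy)=-S(f_iy)$ for $y\in B^-_n$. That is, $\Gamma_n$ acts
on $B^-_{n+1}$ as $-S$. We conclude that
$$
S(u)=-u .
$$
It follows that $\bar u\in\F u$, so $\pa_i\bar u=0$ for all $i$. It also
follows that $S^2(u)=u$, so $N(\beta)=0$ by (\ref{S}). With
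$\beta=\sum m_i\al_i$, this says
$$
\sum_im_i(\al_i,\beta)=\sum_im_i(\al_i,\al_i)>0 .
$$
Thus $(\al_i,\beta)>0$ for some $i$, contradicting Lemma \ref{dom}.
\end{proof}

We can now define the \emph{extremal projector}
\begin{equation}\label{gamma}
\Gamma=\sum_{n\geq0}\sum_rS(y^n_r)\,x^n_r\ \in\
\widehat B:=\varprojlim_l B/BB^+_l .
\end{equation}
This is the element of \cite[(5.1)]{N2}. Indeed, in the notation of that paper
$k_\beta^{-1}S^{-1}(y)$ is our $S(y)$, and $\varphi$ carries the
Drinfeld--Killing form to $\lan\ ,\ \ran$.

\begin{ex}
For $\g=\mathfrak{sl}_2$ and $(\al,\al)=2$, we have
$\lan e^n,f^n\ran=q^{n(n-1)/2}[n]!$ and $S(f^n)=(-1)^nq^{n(n-1)}f^n$. So
$\Gamma=\sum_n(-1)^nq^{n(n-1)/2}f^ne^n/[n]!$, as in \cite{K,N2}.
\end{ex}

\section{Representation Theory of $\OB$}

\begin{thm}[{\cite[Theorem 6.1]{N2}}]\label{main}
\begin{enumerate}
\item Every object of $\OB$ is a direct sum of simple objects.
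\item The modules $H(\lm)$, $\lm\in P$, are simple and pairwise non-isomorphic,
and every simple object of $\OB$ is isomorphic to one of them. Each $H(\lm)$ is
free of rank one over $B^-$.
\end{enumerate}
\end{thm}

The proof rests on one lemma.

\begin{lem}\label{peel}
If a $B$-module $M$ satisfies {\rm(O2)}, then the map $B^-\otimes K(M)\to M$,
$y\otimes v\mapsto yv$, is bijective.
\end{lem}

\begin{proof}
We show by induction on $n$ that $B^+_nu=0$ implies $u\in B^-K(M)$. For $n=0$
we have $u=0$. Suppose $B^+_{n+1}u=0$. Then $v_r:=x^n_ru$ lies in $K(M)$, so by
(\ref{key})
$$
x^n_s\Bigl(u-\sum_ry^n_rv_r\Bigr)=v_s-v_s=0\qquad\text{for all }s .
$$
By induction $u-\sum_ry^n_rv_r$ lies in $B^-K(M)$, and hence so does $u$. Thus
the map is onto.

If $\sum_{m\leq n}\sum_ry^m_rv^m_r=0$ with $v^m_r\in K(M)$, then applying
$x^n_s$ gives $v^n_s=0$ by (\ref{key}). Descending on $n$, we see that all
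$v^m_r$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Freeness is Proposition \ref{free}. Let $0\neq y\in B^-$ have top component
$y_n\in B^-_n$, and choose $x\in B^+_n$ with $\lan x,y_n\ran=1$. Then
$xyu_\lm=u_\lm$ by (\ref{key}), so $H(\lm)$ is simple. It determines $\lm$,
which is its highest weight.

Let $M$ be in $\OB$. Each $e_i$ shifts weights by $\al_i$, so $K(M)$ has a
basis $\{v_a\}$ of weight vectors, say $v_a\in M_{\lm_a}$. By the definition of
$H(\lm)$ there is a $B$-linear map
$$
\bigoplus_aH(\lm_a)\longrightarrow M,\qquad u_{\lm_a}\mapsto v_a ,
$$
and it is bijective by Lemma \ref{peel}. This proves (i). If $M$ is simple
there is only one summand, which completes (ii).
\end{proof}

The other result of \cite{N2} now follows as well.

\begin{cor}[{\cite[Theorem 5.2]{N2}}]
The element $\Gamma$ lies in the completion of the subalgebra generated by the
$e_i$ and $f_i$, and satisfies
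$$
e_i\Gamma=\Gamma f_i=0,\qquad\Gamma^2=\Gamma,\qquad
\sum_{n,r}y^n_r\,\Gamma\,x^n_r=1 .
$$
\end{cor}

\begin{proof}
The first assertion is visible in (\ref{gamma}). Since
$B^+_{l+1}f_i\subset BB^+_l$, the product of $B$ extends to $\widehat B$, and
each module $B/BB^+_l$ satisfies (O2). The algebra $\widehat B$ acts on every
module satisfying (O2), and its elements are determined by their values on the
classes of $1$ in the modules $B/BB^+_l$. By Lemma \ref{peel}, it is therefore
enough to test identities on vectors $yv$ with $y\in B^-_m$ and $v\in K(M)$.

Lemma \ref{tele} gives $\Gamma_nf_i\in BB^+_n$ for all $n$, so $\Gamma f_i=0$.
Hence $\Gamma yv=0$ for $m>0$, while $\Gamma v=v$. This gives $e_i\Gamma=0$ and
$\Gamma^2=\Gamma$. Finally, $\Gamma x^n_ryv=\Gamma(x^n_r\cdot y)v$ is zero for
$n\neq m$ and is $\lan x^m_r,y\ran v$ for $n=m$. So
$\sum_{n,r}y^n_r\Gamma x^n_r\,yv=yv$.
\end{proof}

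\noindent{\sl Remark.}
All the proofs work over any field in which $q\neq0$ is not a root of unity.
The finiteness of $I$ makes the sums over $r$ finite; for infinite $I$
semi-simplicity can fail \cite{Tan}.

\end{document}
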